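\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lab}[2]{\langle #1,#2\rangle}

\title{Weighted links and the universal deformation\\ of string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaiser proved that the Chas-Sullivan pairing between tori and loops in an
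oriented $3$-manifold $M$ has a universal geometric deformation $\W(M)$. We
identify $\W(M)$ with a skein module of weighted links and determine all
relations among its natural generators. For compact $M$ there are no relations
if and only if the undeformed pairing vanishes, and this happens exactly when
$M$, with boundary spheres capped off, is irreducible and atoroidal. We also show
that for compact $M$ the natural map from $\W(M)$ to the Hoste-Przytycki module
is never injective, and that a non-separating sphere or torus produces torsion
of every prime order.

\medskip\noindent
\textbf{AMS Classification}\quad 57K31; 55P50, 57K30

\noindent
\textbf{Keywords}\quad $3$-manifold, string topology, skein module, link
homotopy, torsion
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The string bracket of Chas and Sullivan \cite{CS} lets a circle of loops in an
oriented $3$-manifold $M$ act on free homotopy classes of loops. In 2003 Kaiser
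\cite{K2} lifted this pairing $\gamma$ from loops to links. His main theorem says
that there is a universal such lift, defined on an abelian group $\W(M)$. It maps
to the homotopy skein module $\CC(M)$ of Hoste and Przytycki \cite{HP}. The
theorem describes $\W(M)$ as a quotient of the free abelian group on all link
homotopy classes. The structure of this quotient, even for $M=S^3$, is the
subject of several conjectures in \cite{K2}.

This paper answers the following question: \textit{What is the universal
deformation, and for which manifolds is it trivial?} The idea is to give each
component of a link a positive weight, and to add weights when two components are
joined. The four-term relations of $\W(M)$ then become an ordinary skein
relation. So the transversality method of Lin \cite{L}, which Kaiser applied to
$\CC(M)$ in \cite{K1}, also yields a presentation of $\W(M)$.

Kaiser proved in \cite{K1} that $\CC(M)$ is free if $M$ has no essential spheres
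or tori. He conjectured that in the other cases already $\gamma$ is non-trivial
\cite[remark 9 (d)]{K2}. We prove this converse for all compact oriented
$3$-manifolds. The closest earlier work is by Abbaspour \cite{A}, who related
non-triviality of the loop product of a closed $3$-manifold to the failure of
hyperbolicity, and by Chas and Gadgil \cite{CG}, who proved non-cancellation
theorems for the Goldman bracket of orientable hyperbolic orbifolds. Chas and
Gadgil also announced that the string bracket recognizes the geometric
decomposition. Our non-vanishing statement belongs to that circle of ideas. We do
not know of a published proof of it, and ours does not use the results of
\cite{A} or \cite{CG}.

Section 1 contains the statements. Weighted links are compared with $\W(M)$ in
section 2, and the presentation is derived in section 3. Section 4 proves the
triviality criterion. Section 5 treats the map to $\CC(M)$ and torsion.

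\section{Statement of the main results}

Let $M$ be a connected oriented smooth $3$-manifold. Let $\pi=\pi_1(M)$, and let
$\hat\pi$ be its set of conjugacy classes. For compact $M$ let $\hat M$ be the
result of filling the boundary spheres with balls. A \textit{link} is a map of
oriented circles into the interior of $M$ with disjoint images, and $\LL(M)$ is
the set of link homotopy classes, including the empty link. A crossing or double
point is \textit{mixed} if it involves two different components. The subscripts
$+,-,0$ denote its two resolutions and its oriented smoothing.

A \textit{singular torus} is a loop $h=(h_s)$ in the free loop space $LM$.
Singular tori generate $\HH_1(M)=H_1^{S^1}(LM;\Z)$. If $h$ is in general position
with respect to a link $L$, then finitely many $h_s$ meet $L$, each in one point
$q$. Put $\epsilon_q=1$ if the crossing passes from negative to positive at $q$,
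and $\epsilon_q=-1$ otherwise. Let $L*_qh$ be the smoothing of $L\cup h_s$ at
$q$. When $L$ is a knot, the sum
\begin{equation}\label{eq:cs}
\sum_q\epsilon_q\,L*_qh
\end{equation}
defines the Chas-Sullivan pairing
$\gamma:\HH_1(M)\otimes\Z\hat\pi\to\Z\hat\pi$.

The \textit{Chas-Sullivan module} $\W(M)$ is the quotient of $\Z\LL(M)$ by the
relations
\begin{equation}\label{eq:int}
K_{+0}-K_{-0}=K_{0+}-K_{0-},
\end{equation}
where $K_{**}$ has two mixed double points which together involve exactly three
components. It is the direct sum of the subgroups $\W_r(M)$ generated by
$r$-component links. Kaiser's main theorem \cite[theorem 3]{K2} states that
\eqref{eq:cs} defines a pairing $\gamma_u:\HH_1(M)\otimes\W(M)\to\W(M)$, and that
this pairing is universal. That is, every \textit{geometric $R$-deformation} of
$\gamma$ (a quotient of $R\LL(M)$ which lies over the symmetric algebra
$S\Z\hat\pi$ and on which \eqref{eq:cs} defines a pairing) is a quotient of
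$\W(M)\otimes R$ with the induced pairing.

\begin{definition}
A \textit{weighted link} is a link with a positive integer attached to each
component. Let $\V(M)$ be the abelian group generated by the link homotopy
classes of weighted links, with the relations
\begin{equation}\label{eq:skein}
K_+-K_-=K_0
\end{equation}
for mixed crossings. Here the joined component of $K_0$ carries the sum of the
two weights. Let $\V^n(M)$ be defined in the same way, using in generators and
relations only links with at most $n$ components.
\end{definition}

These groups are graded by total weight, and $\V(M)$ is the direct limit of the
$\V^n(M)$. For a weighted link $L$ and $j\ge0$ let $\Theta_j(h,L)$ be the sum
\eqref{eq:cs}, where in the term belonging to $q$ the weight of the component
through $q$ is raised by $j$.

Let $\PP(M)$ be the polynomial ring over $\Z$ in variables $\lab xm$, with
$x\in\hat\pi$ and $m\geq1$. Let $\PP^n(M)$ be spanned by the monomials with $n$
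factors. The classes and weights of the components of a weighted link form its
\textit{monomial}. For each monomial $\beta$ choose a \textit{standard link}
$K_\beta$ realizing it. We require that components with equal class and weight
are parallel cores of a solid torus which misses the other components. This
defines an additive map $\sigma:\PP(M)\to\V(M)$.

\begin{theorem}\label{thm:pres}
Let $M$ be any connected oriented $3$-manifold.

\noindent\textup{(a)} Giving all components weight $1$ defines an isomorphism
$\W(M)\cong\V(M)$. It carries $\W_r(M)$ to the part of total weight $r$, and
$\gamma_u$ to $\Theta_0$.

\noindent\textup{(b)} Let $n,j\ge1$, and let $L$ have $n-1$ components. Then
$\Theta_j(h,L)\in\V^{n-1}(M)$ is a linear function of the class of $h$ in
$\HH_1(M)$, and it depends on $L$ only through its monomial. If $\RR^{n-1}$ is
the subgroup generated by all these elements, then inclusion and $\sigma$ induce
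an isomorphism
$$\bigl(\V^{n-1}(M)/\RR^{n-1}\bigr)\oplus\PP^n(M)\cong\V^n(M).$$
\end{theorem}

We use (a) to identify $\W(M)$ with $\V(M)$. By (b) the standard links generate,
and the relations among them are given by the universal pairing with shifted
weights.

Recall that $\CC(M)$ is the quotient of $\Z[z]\LL(M)$ by the relations
$K_+-K_-=zK_0$ for mixed crossings. We call $M$ \textit{atoroidal} if every
subgroup $\Z^2\subset\pi$ is conjugate into the image of the fundamental group of
a torus component of $\partial M$.

\begin{theorem}\label{thm:main}
For compact $M$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The Chas-Sullivan pairing $\gamma$ vanishes.
\item[\textup{(ii)}] The pairing $\gamma_u$, and hence the pairing of every
geometric $R$-deformation, vanishes.
\item[\textup{(iii)}] The map $\sigma:\PP(M)\to\W(M)$ is an isomorphism.
\item[\textup{(iv)}] The $\Z[z]$-module $\CC(M)$ is free.
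\item[\textup{(v)}] $\pi_2(\hat M)=0$ and $M$ is atoroidal.
\end{enumerate}
\end{theorem}

The implication (v)$\Rightarrow$(iv) is \cite[theorem 1.1 b)]{K1}, and
(v)$\Rightarrow$(ii) is indicated in \cite[remark 1 (b)]{K2}. The new
implications are (v)$\Rightarrow$(iii) and (i)$\Rightarrow$(v).

\begin{example}\label{ex:free}
(a) If $M$ is compact and $\pi$ is finite with $c$ conjugacy classes, then
$\W(M)$ is free and
$$\sum_{r\geq0}\operatorname{rank}\W_r(M)\,t^r=\prod_{m\ge1}(1-t^m)^{-c}.$$

\noindent(b) Let $F$ be a compact connected oriented surface with Goldman Lie
algebra $\mathfrak g$ \cite{Go}. Stacking makes $\W(F\times I)$ a ring. By
\eqref{eq:skein} the commutator of two weighted knots is their Goldman bracket
with the weights added. So there is a ring homomorphism from the enveloping
algebra $U(\mathfrak g\otimes t\Z[t])$ to $\W(F\times I)$, which sends
$x\otimes t^m$ to the knot $x$ with weight $m$. It maps a
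Poincar\'e-Birkhoff-Witt basis to the standard links, up to links with fewer
components. By theorem \ref{thm:main} it is an isomorphism. For the corresponding
description of $\CC(F\times I)$ see \cite{HP} and \cite{T}.
\end{example}

For $r\geq 1$ let $\mu_r:\W_r(M)\to\CC(M)$ be the natural map. Kaiser showed that
$\mu_r$ has a kernel for $r\geq3$ if $M$ lies in a rational homology sphere and
$H_1(M)\ne0$ \cite[theorem 4, remark 15]{K2}. For a loop $x$ let
$h\cdot x=\sum_q\epsilon_q$ be its intersection number with a singular torus $h$.
For a prime $p$ let $P_p\subset\operatorname{Hom}(H_1(M),\F_p)$ be the span of
the maps $x\mapsto h\cdot x$.

\begin{theorem}\label{thm:comp}
\textup{(a)} If $M$ is compact and simply connected, then $\mu_r$ is injective if
and only if $r\le3$.

\noindent\textup{(b)} If $M$ is compact and not simply connected, then $\mu_r$
has a kernel for all $r\ge\max(3,\dim P_2+2)$.

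\noindent\textup{(c)} If $M$ is a connected sum of $g$ copies of $S^2\times S^1$,
where $1\le g\le\infty$, then $\mu_r$ is injective if and only if $r\le g+1$.
\end{theorem}

The last result extends the element of order $2$ found in \cite{K2} for
$S^2\times S^1$.

\begin{theorem}\label{thm:tor}
Suppose that $M$ is compact and contains a non-separating embedded sphere or
torus. Then $\W(M)$ has an element of order $p$ for every prime $p$. In the case
of a sphere, $\CC(M)$ has an element of additive order $2$.
\end{theorem}

\begin{remark}
The consequences for conjectures 1 and 2 of \cite{K2} are as follows.
\begin{itemize}
\item Conjecture 1 (a), that the map to $\CC(M)$ always has a kernel, holds for
compact $M$. It fails for the infinite connected sum in theorem \ref{thm:comp}.
\item Conjecture 1 (b), that $\W(M)$ is free with trivial pairing in the
atoroidal case, holds for compact $M$ exactly when $\pi_2(\hat M)=0$.
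\item Conjecture 1 (c), which is (i)$\Rightarrow$(ii), holds for compact $M$.
\item Conjecture 2 (a) is theorem \ref{thm:comp} (a) for $S^3$, in view of
\cite[theorem 6]{K2}.
\item Conjecture 2 (b), that $\mu_3$ is injective exactly for simply connected
$M$, holds for compact $M$ with $P_2=0$. It fails for
$(S^2\times S^1)\sharp(S^2\times S^1)$.
\item Conjecture 2 (c), on minimal generating sets, fails by example
\ref{ex:rp} below.
\item Conjecture 2 (d), that $\W(M)$ has torsion for Seifert manifolds other than
$S^3$, fails for lens spaces. It holds if the base is orientable of positive
genus.
\end{itemize}
\end{remark}

\section{Weighted links and the Chas-Sullivan module}

For a component $c$ of a link $L$ put
$$\Delta_cL=(L\cup m_c)-(L\sqcup U).$$
Here $m_c$ is a small positively linking meridian of $c$, and $U$ is an unknot in
a ball disjoint from $L$. Small meridians slide along $c$ and past each other. So
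these operations commute and respect link homotopy. The next relation is taken
from \cite[lemma 3]{K2}.

\begin{lemma}\label{lem:special}
For a mixed crossing, $K_+-K_-=\Delta_cK_0$ holds in $\W(M)$, where $c$ is the
joined component.
\end{lemma}

\begin{proof}
Turn the crossing into a double point. Attach a small circle to one of its two
components at a second double point, such that the positive resolution is a
meridian and the negative resolution is a split unknot. Smoothing the second
double point just removes the small circle. Now apply \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:pres} \textup{(a)}]
Give all components of the four links in \eqref{eq:int} weight $1$. By
\eqref{eq:skein} both sides equal $K_{00}$, with weight $2$ on the component
formed from the three singular ones. So we obtain a homomorphism
$\Phi:\W(M)\to\V(M)$.

For a link $L$ with weights $w$ put
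$$\Psi(L,w)=\prod_c\Delta_c^{\,w(c)-1}L\in\W(M),$$
where $c$ runs through the components of $L$. Consider a crossing between
components of weights $w_1$ and $w_2$. Apply lemma \ref{lem:special} to each term
of $\Psi(K_+)-\Psi(K_-)$. Meridians of the two components become meridians of the
joined component $c$. Hence $\Delta_c$ occurs with exponent
$$(w_1-1)+(w_2-1)+1=w_1+w_2-1,$$
and the result is $\Psi(K_0)$. Thus $\Psi$ is defined on $\V(M)$.

Clearly $\Psi\Phi$ is the identity. In $\V(M)$ the operation $\Delta_c$, with
weight $1$ on the new circle, raises the weight of $c$ by one. This is
\eqref{eq:skein} for a crossing of $c$ with $m_c$. So $\Phi\Psi$ is the identity
too.

Finally, the added circles and their spanning disks can be chosen disjoint from a
given singular torus $h$. Therefore $\gamma_u(h\otimes\Psi L)=\Psi\Theta_0(h,L)$.
\end{proof}

Let $\W_r'(M)\subset\W_r(M)$ be generated by the weighted links of total weight
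$r$ with fewer than $r$ components.

\begin{lemma}\label{lem:ker}
If $L$ has $n$ components and total weight $r$, then $\mu_r(L,w)=z^{r-n}L$. The
kernel of $\mu_r$ is generated by the differences $(L,w)-(L,w')$ of two
weightings of one link. In particular it lies in $\W'_r(M)$.
\end{lemma}

\begin{proof}
In $\CC(M)$ each $\Delta_c$ is multiplication by $z$, which gives the formula.
Grade $\CC(M)$ by the exponent of $z$ plus the number of components. The
non-empty links generate a direct summand. On its part of degree $r$, send
$z^{r-n}L$ to $L$ with any weighting of total weight $r$. Modulo the stated
differences this respects the skein relations, and it is inverse to $\mu_r$.
\end{proof}

\section{Singular tori and the relations among standard links}

This section adapts the method of \cite{K1} (see also \cite[theorem 5]{K2}) to
weighted links. Fix weights on $n$ circles, and let $X=(LM)^n$ be the space of
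their maps into $M$. A generic path $\lambda$ in $X$ between two links passes
through finitely many mixed crossing changes. Let $I(\lambda)\in\V^{n-1}(M)$ be
the signed sum of the weighted smoothings at these crossings. By \eqref{eq:skein},
\begin{equation}\label{eq:ends}
\lambda(1)-\lambda(0)=I(\lambda)\quad\text{in }\V^n(M).
\end{equation}

\begin{lemma}\label{lem:path}
The element $I(\lambda)\in\V^{n-1}(M)$ depends only on the homotopy class of
$\lambda$ relative to its end points.
\end{lemma}

\begin{proof}
We use Lin's general position theorem (\cite{L}, \cite[section 3]{K1}). After a
perturbation of a homotopy, the parameters at which different components meet
form a properly immersed compact $1$-manifold in the square, with transverse
double points. Its ordinary points are maps with one mixed double point. Its
double points are maps $K_{**}$ with two.

Along an arc of ordinary points, the link homotopy class of the smoothing and the
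side of the positive resolution are constant. So it suffices to show that $I$
vanishes on a small circle around each $K_{**}$. Its value there is
$$\pm\bigl((K_{+0}-K_{-0})-(K_{0+}-K_{0-})\bigr).$$
Suppose that the two double points join the same pair of components. Then
smoothing one turns the other into a self-crossing, and both differences vanish.
In all other cases both differences equal $K_{00}$ by \eqref{eq:skein}, and the
weights agree because addition is associative.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:pres} \textup{(b)}]
Consider the loop in $X$ in which a circle of weight $j$ moves by $h$ while $L$
stays fixed. The value of $I$ on it is $\Theta_j(h,L)$. By lemma \ref{lem:path},
$I$ defines a homomorphism on $H_1(X)$. Hence $\Theta_j(h,L)$ depends on $L$ only
through its monomial, and it is linear in $h\in H_1(LM)$. By the Gysin sequence,
the kernel of the surjection $H_1(LM)\to\HH_1(M)$ is generated by loops which
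rotate the parameter of a fixed curve. These can be chosen to miss $L$. This
proves the first assertion.

The fundamental group of a component of $X$ is generated by loops moving one
circle at a time. Therefore $I$ maps every closed path into $\RR^{n-1}$. By
\eqref{eq:ends} the subgroup $\RR^{n-1}$ maps to zero in $\V^n(M)$, so the
homomorphism in the theorem is defined.

We construct its inverse $\rho$. On links with fewer than $n$ components, $\rho$
is the projection. If $K$ has $n$ components and monomial $\beta$, choose a path
$\lambda$ from $K_\beta$ to $K$ which respects weights, and put
$$\rho(K)=(I(\lambda),\beta).$$
Two choices of $\lambda$ may start with different orderings of components of
$K_\beta$ having equal class and weight. These components are parallel, so any
permutation of them is realized by an isotopy, on which $I$ vanishes. Up to such
an isotopy the two choices differ by a closed path. Thus $\rho(K)$ is
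well defined. It is invariant under link homotopy, on which $I$ vanishes as well.

Extending a path to $K_-$ by one crossing change shows that $\rho$ respects
\eqref{eq:skein}. We have $\rho(K_\beta)=(0,\beta)$. Together with
\eqref{eq:ends} this shows that $\rho$ is the required inverse.
\end{proof}

We record two formulas for later use. Modulo links with fewer components, a
weighted link is determined by its monomial. If $L$ has monomial
$\prod_i\lab{x_i}{m_i}$, then in this sense $\Theta_j(h,L)$ equals
\begin{equation}\label{eq:lead}
\sum_i\lab{\gamma(h,x_i)}{m_i+j}\prod_{k\ne i}\lab{x_k}{m_k},
\end{equation}
where $\lab{\,\cdot\,}m$ is extended linearly.

Next let $\Sigma$ be an embedded sphere and $b$ a loop based on $\Sigma$. Let
$h(\Sigma,b)$ be the singular torus obtained by composing $b$ with a family of
based circles which sweeps out $\Sigma$ once. For a knot $x$ in general position,
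\begin{equation}\label{eq:sphere}
\gamma(h(\Sigma,b),x)=\pm\sum_{q\in x\cap\Sigma}\operatorname{sign}(q)\,[b\,x_q].
\end{equation}
Here $x_q$ is $x$ read from $q$ and joined to the base point within $\Sigma$.

\section{Proof of theorem \ref{thm:main}}

In this section $M$ is compact. The argument for the first lemma is that of
\cite{K1}.

\begin{lemma}\label{lem:vanish}
If \textup{(v)} holds and $L$ is a link, then $\HH_1(M)$ is generated by singular
tori disjoint from $L$.
\end{lemma}

\begin{proof}
Let the loop $f$ represent $a\in\pi$, with centralizer $Z(a)$. Evaluation at the
base point gives an exact sequence
$$\pi_2(M)\to\pi_1(LM,f)\to Z(a)\to1.$$
Since $\pi_2(\hat M)=0$, the $\pi$-module $\pi_2(M)$ is generated by the boundary
spheres. So its image is generated by families $h(\Sigma,b)$ with $\Sigma$ close
to $\partial M$. These miss $L$ by general position.

It remains to realize each $b\in Z(a)$ by one torus missing $L$. Consider the
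homomorphism $\Z^2\to\pi$ given by $a$ and $b$. If it is injective, then by (v)
it is realized in a collar of $\partial M$.

Otherwise its image is cyclic. Indeed, if $\pi$ is infinite then $\hat M$ is
aspherical, so $\pi$ is torsion free. If $\pi$ is finite then it acts freely on a
homotopy $3$-sphere, so its abelian subgroups are cyclic. The homomorphism
therefore factors through $\Z$. It is realized by a torus map which factors
through a circle, and this misses $L$ by general position.
\end{proof}

The next three lemmas prove the converse. A non-separating embedded sphere or
torus gives $h$ and $x$ with $h\cdot x=\pm1$, and hence $\gamma\ne0$. So only
separating surfaces need attention.

\begin{lemma}\label{lem:sphere}
If $\pi_2(\hat M)\ne0$ then $\gamma\ne0$.
\end{lemma}

\begin{proof}
By the sphere theorem, $M$ contains an embedded sphere $\Sigma$ which is not
null-homotopic in $\hat M$. We may assume that it separates. A simply connected
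side in $\hat M$ would have only spheres in its boundary, hence only $\Sigma$,
and would be contractible. So $\Sigma$ splits $\pi$ as $G_1*G_2$ with both
factors non-trivial.

Choose $1\ne g_\nu\in G_\nu$. Represent $x=g_1g_2$ by a knot meeting $\Sigma$
twice, and put $b=x^{-1}$. Then \eqref{eq:sphere} gives
$$\gamma(h(\Sigma,b),x)=\pm\bigl([1]-[g_2^{-1}g_1^{-1}g_2g_1]\bigr)\ne0.
\qedhere$$
\end{proof}

Conjugacy in amalgamated products has been used to exclude cancellation by
Abbaspour \cite{A} for the loop product and by Chas \cite{C} for the Goldman
bracket. We use the same idea for tori.

\begin{lemma}\label{lem:torus}
If $M$ is irreducible and contains an embedded incompressible torus $T$ which is
not boundary parallel, then $\gamma\ne0$.
\end{lemma}

\begin{proof}
We may assume that $T$ separates $M$ into $M_1$ and $M_2$. Then
$\pi=G_1*_AG_2$, where $A=\pi_1(T)$ and $G_\nu=\pi_1(M_\nu)$. We use the
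following fact \cite[theorem 10.5]{H}. If the group of an incompressible boundary
torus has finite index in the group of a compact orientable irreducible
$3$-manifold, then the manifold is $T^2\times I$ or the twisted $I$-bundle over
the Klein bottle. In particular $G_\nu\ne A$. Choose $g_\nu\in G_\nu\setminus A$
and put
$$C_\nu=A\cap g_\nu Ag_\nu^{-1},\qquad D_\nu=A\cap g_\nu^{-1}Ag_\nu,\qquad
\tau_\nu:C_\nu\xrightarrow{\ \cong\ }D_\nu,\quad c\mapsto g_\nu^{-1}cg_\nu.$$

\textit{Either $C_\nu$ has rank at most one, or $C_\nu=A$ and $\tau_\nu$ is an
involution of determinant $-1$.} To see this, suppose that the rank is two. Then
the cover $N$ of $M_\nu$ with group $A$ has two compact boundary components,
which belong to the double cosets $A$ and $Ag_\nu A$. Since $N$ is aspherical,
$H_2(N;\Q)=\Q$, and the classes of these components are linearly dependent. Thus
$H_3(N,\partial N;\Q)\ne0$ and $N$ is compact. By the fact above $M_\nu$ is the
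twisted $I$-bundle, and the assertion follows.

Put $y=g_1g_2$. Let $a\in A$ be non-trivial and let $k\ge1$. Choose a finite
covering $h:S^1\times S^1\to T$ whose loops represent $a$. Represent $y^k$ by a
knot meeting $T$ in $2k$ points. Since $A$ is abelian,
$$\gamma(h,y^k)=\pm k\deg(h)\,\bigl([ay^k]-[g_1ag_2y^{k-1}]\bigr).$$
We will find $a$ and $k$ such that these two classes differ.

Suppose that they agree. By the conjugacy theorem for amalgamated products
\cite[theorem 4.6]{MKS}, $ay^k$ is conjugate by an element of $A$ to a cyclic
permutation of the second word. This permutation is $y^k$ with $a$ inserted after
the $j$-th letter, for some $j=2l+1$ with $0\le l<k$. Compare the two reduced
words letter by letter, and write $A$ additively. We obtain $c_i,d_i\in A$,
indexed by $i\in\Z/2k$, such that
\begin{equation}\label{eq:chain}
d_{i+1}=\begin{cases}\tau_1c_i&i\text{ even},\\ \tau_2c_i&i\text{ odd},\end{cases}
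\qquad\qquad
c_i-d_i=\begin{cases}a&i=0,\\-a&i=j,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular $(c_i,d_i)$ lies in $C_1\times D_2$ for even $i$, and in
$C_2\times D_1$ for odd $i$. We will use that $A$ is not a finite union of
subgroups of rank at most one.

\medskip\noindent\textit{Case 1: both $C_\nu$ have rank at most one.}
Take $k=2$. Choose $a$ outside all those among $C_1$, $D_2$, $C_1+D_2$ and
$C_2+D_1$ which have rank at most one. By \eqref{eq:chain} both sums contain $a$,
so they have rank two and are direct. Hence $c_i=d_i=0$ for $i\ne0,j$. If $j=3$
then $d_1=0$, so $c_0=0$ and $a\in D_2$. If $j=1$ then $c_3=0$, so $d_0=0$ and
$a\in C_1$. Both conclusions contradict the choice of $a$.

\medskip
In the remaining cases we may assume by symmetry that $C_1=A$. Put
$\varphi=\tau_1\tau_2$, which maps $C_2$ isomorphically to $C'=\tau_1D_2$. Put
$v_m=c_{2m+1}\in C_2$ for $m\in\Z/k$. Then \eqref{eq:chain} gives
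\begin{equation}\label{eq:rec}
v_m-\varphi v_{m-1}=\delta_{m,0}\,\tau_1a-\delta_{m,l}\,a .
\end{equation}

\noindent\textit{Case 2: $C_2$ has rank at most one.}
Choose $a$ such that $\tau_1a\ne a$, and such that $\tau_1a$ lies outside all
those among $C_2$, $C'$ and $C_2+C'$ which have rank at most one.

Suppose first that $C_2\cap C'=0$, and take $k=3$. For $m\ne0,l$ equation
\eqref{eq:rec} forces $v_m=v_{m-1}=0$. If $l=0$ then all $v_m$ vanish, so
$\tau_1a=a$. If $l\ne0$ then $v_0$ or $v_2$ vanishes, so
$\tau_1a=v_0-\varphi v_2$ lies in $C'$ or in $C_2$. Both are excluded.

Suppose now that $C_2\cap C'\ne0$. Then $C_2+C'$ has rank one, and $\varphi$ is
multiplication by a fraction $s/t$ in lowest terms. The equation for $m=0$ forces
$l=0$. It follows that $\varphi v_{k-1}=(s/t)^kv_0$. This element lies in $A$, so
$v_0\in t^kA$. Therefore
$$0\ne\tau_1a-a=\bigl(1-(s/t)^k\bigr)v_0\in(t^k-s^k)A.$$
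For large even $k$ this is impossible, because $|t^k-s^k|$ is either zero or
tends to infinity.

\medskip\noindent\textit{Case 3: $C_2=A$.}
Now $\varphi\in SL(A)$. Iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:sol}
\tau_1a-\varphi^na\in(1-\varphi^k)A\quad\text{for some }n\in\Z.
\end{equation}
We first choose $a$ such that $\tau_1a\ne\varphi^na$ for all $n$. This means that
$a$ is not fixed by any of the involutions
$$\tau_1\varphi^{2i}=\varphi^{-i}\tau_1\varphi^i,\qquad
\tau_1\varphi^{2i+1}=\varphi^{-i}\tau_2\varphi^i.$$
Their fixed lines form at most two $\varphi$-orbits in the real projective line.
Each orbit has at most two accumulation points, while the rational lines are
dense. So such an $a$ exists.

Then $a$ and $\tau_1a$ are not conjugate in $A\rtimes_\varphi\Z$. Polycyclic
groups are conjugacy separable \cite{F}, so they remain non-conjugate in a finite
quotient, say of order $e$. Thus $\tau_1a-\varphi^na\notin eA$ for all $n$. Any
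$k$ with $\varphi^k\equiv1\pmod e$ now contradicts \eqref{eq:sol}.
\end{proof}

\begin{lemma}\label{lem:seifert}
If $M$ is irreducible, Seifert fibred and not atoroidal, then $\gamma\ne0$.
\end{lemma}

\begin{proof}
Since $\pi$ contains $\Z^2$, the base orbifold has infinite fundamental group. So
it has a finite regular cover which is a compact orientable surface $F$ with
$\chi(F)\le0$ \cite{S2}. If $F$ were an annulus, then by the fact quoted in lemma
\ref{lem:torus}, $M$ would be $T^2\times I$ or the twisted $I$-bundle over the
Klein bottle. Both are atoroidal. Hence, after passing to a further cover, $F$
has positive genus.

Let $\tilde M\to M$ be the induced regular cover, with deck group $G$. It is an
oriented circle bundle over $F$, and $G$ acts on the lattice $H=H_1(F)$. A
conjugacy class of $\pi$ contained in $\pi_1(\tilde M)$ determines a $G$-orbit in
$H$, by lifting to $\tilde M$ and projecting to $F$.

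Let $a,b\in H$, and choose a closed curve in $F$ representing $a$. Trivializing
the circle bundle along it gives a singular torus $\tilde h$ in $\tilde M$ whose
loops project to this curve. Let $\tilde x$ be a knot in $\tilde M$ whose
projection represents $b$. Let $h$ and $x$ be the images in $M$. The
intersections of $h$ with $x$ correspond bijectively to those of $\tilde h$ with
the translates $g\tilde x$, $g\in G$. So $\gamma(h,x)$ is a combination of
classes in $\pi_1(\tilde M)$, and its image in $\Z[H/G]$ is
$$\pm\sum_{g\in G}(a\cdot gb)\,[a+gb].$$

Let $G_0$ be the kernel of the action on $H$. For $g\notin G_0$ and any
$g'\in G$, the equation $a+gb=g'(a+b)$ is a non-trivial linear condition on
$(a,b)$. The condition $a\cdot b=0$ is non-trivial too, as $F$ has positive
genus. Choose a lattice point $(a,b)$ satisfying none of these finitely many
conditions. Then the coefficient of $[a+b]$ is $\pm|G_0|\,(a\cdot b)\ne0$.
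\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Assume (v). By lemma \ref{lem:vanish} the pairing $\gamma_u$ and all subgroups
$\RR^{n-1}$ vanish. This gives (ii), and by theorem \ref{thm:pres} it gives
(iii). Statement (iv) is \cite[theorem 1.1 b)]{K1}, where the basis consists of
unweighted standard links.

Each of (ii), (iii) and (iv) implies (i). For (ii), restrict $\gamma_u$ to
$\W_1(M)=\Z\hat\pi$. For (iii), let $x$ be a knot of weight $1$. Then
$\sigma\lab{\gamma(h,x)}2=\Theta_1(h,x)=0$ in $\W(M)$, so $\gamma(h,x)=0$. The
same relation reads $z\gamma(h,x)=0$ in $\CC(M)$. So under (iv) the element
$\gamma(h,x)$ vanishes in $\CC(M)$, and hence in
$\CC(M)/z\CC(M)=S\Z\hat\pi$.

Finally assume (i). By lemma \ref{lem:sphere} we have $\pi_2(\hat M)=0$. Loops
and singular tori in $\hat M$ can be moved into $M$, so we may replace $M$ by
$\hat M$. By the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), $M$
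is then irreducible. Suppose that $M$ is not atoroidal. The torus theorem
\cite{JS,S1,CJ,Ga} says that $M$ is Seifert fibred or contains an embedded
incompressible torus which is not boundary parallel.

(If $\partial M$ is compressible, cut along essential disks and apply the theorem
to the piece $N$ which carries a non-peripheral $\Z^2$ of $M$. Take a
non-parallel incompressible torus of $N$, or else a boundary torus of $N$
carrying the subgroup, or else, $N$ being Seifert fibred, a boundary torus
containing one of the disks. A product region between this torus and $\partial M$
contains no essential disk and so would lie in $N$, which is impossible in each
case.)

Lemmas \ref{lem:torus} and \ref{lem:seifert} now contradict (i). Thus (v) holds.
\end{proof}

\begin{example}\label{ex:rp}
Let $M=\mathbb{R}P^3\sharp\mathbb{R}P^3$, and let $K$ be a knot representing the
commutator in the proof of lemma \ref{lem:sphere}. The relation $\Theta_1=0$
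shows that $K$ and the unknot become equal in $\W(M)$ when both have weight $2$.
In terms of ordinary links,
$$K\sharp H-K\sqcup U=H-U\sqcup U,$$
where $H$ is the positive Hopf link. So $K\sharp H$ is redundant in the
generating set proposed in \cite[conjecture 2 (c)]{K2}.
\end{example}

\section{The map to the Hoste-Przytycki module and torsion}

Let $M$ be compact and let $p$ be a prime. Choose a basis $\phi_1,\dots,\phi_d$
of $P_p$. For $x\in\hat\pi$ define a linear form in $\F_p[e_1,\dots,e_d,u]$ by
$$\ell(x)=\sum_i\phi_i(x)e_i\quad\text{for }x\ne1,\qquad\ell(1)=u.$$
The next lemma rests on the fact, familiar from the Cartier operator, that
$e^{p-1}$ does not occur in a derivative in characteristic $p$.

\begin{lemma}\label{lem:omega}
For $n\ge d(p-1)$ there is a homomorphism $\omega:\W'_{n+2}(M)\to\F_p$ with the
following values. It vanishes on links with at most $n$ components. On a link
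with monomial $\lab{x_1}1\cdots\lab{x_n}1\lab y2$ it is the coefficient of
$$(e_1\cdots e_d)^{p-1}u^{\,n-d(p-1)}$$
in $\ell(x_1)\cdots\ell(x_n)$.
\end{lemma}

\begin{proof}
The rule defines a homomorphism on the part of $\V^{n+1}(M)$ of total weight
$n+2$. By theorem \ref{thm:pres}, $\W'_{n+2}(M)$ is the quotient of this part by
the elements $\Theta_1(h,L)$, where $L$ has $n+1$ components, all of weight $1$.
Let $x_0,\dots,x_n$ be their classes, and write
$h\cdot x=\sum_\nu\lambda_\nu\phi_\nu(x)$ in $\F_p$. The value on
$\Theta_1(h,L)$ is the stated coefficient in
$$\sum_i(h\cdot x_i)\prod_{k\ne i}\ell(x_k)
=\sum_\nu\lambda_\nu\frac{\partial}{\partial e_\nu}\prod_k\ell(x_k).$$
It vanishes because $\partial e_\nu^p/\partial e_\nu=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:comp}]
(a) Condition (v) holds. So $\W_r(M)$ is free, and its rank is the number of
partitions of $r$. By lemma \ref{lem:ker} and \cite[theorem 1.1 b)]{K1}, the
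image of $\mu_r$ is free on the $r$ elements $z^{r-n}U^n$, $1\le n\le r$, where
$U^n$ is the unlink. The number of partitions of $r$ equals $r$ exactly for
$r\le3$.

(b) Apply lemma \ref{lem:omega} with $p=2$ and $n=r-2$. By lemma \ref{lem:ker} it
suffices to find two weightings of one link on which $\omega$ differs.

If $d\ge1$, choose classes $x_1,\dots,x_d$ with $\phi_i(x_k)=\delta_{ik}$. Take a
link with these classes and $n+1-d$ null-homotopic components. If the weight $2$
is on a null-homotopic component then $\omega=1$. If it is on $x_1$ then
$\omega=0$.

If $d=0$, take a link with one class $x\ne1$ and $n\geq 1$ null-homotopic
components. Then $\omega=1$ if the weight $2$ is on $x$, and $\omega=0$
otherwise.

(c) For finite $g$ we have $\dim P_2=g$, so (b) covers $r\ge g+2$. For the other
direction we show that \textit{every weighted link with $n\le g$ components and
some weight at least $2$ vanishes in $\W(M)$.} This gives $\W_r'(M)=0$ for
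$r\le g+1$, and lemma \ref{lem:ker} applies.

Let $\Sigma_i$ be the standard non-separating spheres. Let $x_i$ be the class of
a knot which meets $\Sigma_i$ once and misses the other spheres. We use induction
on $n$, so that we can work modulo links with fewer components. Consider a
monomial $\lab ym\beta$ with $m\geq2$, where $\beta$ has $n-1$ factors. We use a
second induction on the number of factors of $\beta$ whose class is none of the
$x_i$.

Since $n-1<g$, some $x_i$ does not occur in $\beta$. By \eqref{eq:sphere} there
is a singular torus $h=h(\Sigma_i,b)$ with $\gamma(h,x_i)=\pm y$ and
$\gamma(h,x_k)=0$ for $k\ne i$. Apply the relation $\Theta_{m-1}(h,L)=0$ to a
link with monomial $\lab{x_i}1\beta$. By \eqref{eq:lead} it expresses
$\lab ym\beta$ through the terms
$$\lab{\gamma(h,x)}{w+m-1}\cdot\lab{x_i}1\,\frac{\beta}{\lab xw},$$
where $\lab xw$ is a factor of $\beta$ and $x$ is none of the $x_k$. Since
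$w+m-1\ge2$, these terms vanish by the second induction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tor}]
Adding a trivial handle to a non-separating sphere gives a non-separating torus.
So let $T$ be such a torus, and let $h=(a_s)$ be a fibration of $T$ by circles.
Let $x=x_1$ be a knot meeting $T$ once, with $h\cdot x=1$.

Choose the basis of $P_p$ such that $\phi_1$ is intersection with $h$ and
$\phi_i(x)=0$ for $i>1$. For $k=2,\dots,d$ choose $x_k\in H_1(M)$ with
$\phi_i(x_k)=\delta_{ik}$. After subtracting a multiple of $px$ we have
$h\cdot x_k=0$ in $\Z$. So $x_k$ is represented by a knot in the connected
manifold $M\setminus T$. Let $J$ be a link disjoint from $T\cup x$ which consists
of $p-1$ copies of each of $x_2,\dots,x_d$, all of weight $1$.

Choose a tubular neighborhood $S^1\times D$ of $x$ which misses $J$ and meets $T$
in $\{*\}\times D$. Here $D$ is a square centered at the origin, which the
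circles $a_s$ cross in horizontal segments. Let $a$ be the circle through the
origin. For $k\ge1$ and $k+l+m=p$, let $L(k;l,m)$ be the weighted link consisting
of
\begin{itemize}
\item the link $J$,
\item the loop $ax^k$, with weight $k+1$,
\item $l$ circles $S^1\times\{v\}$ with $v$ in the lower half of $D$, and $m$
such circles with $v$ in the upper half, all of weight $1$.
\end{itemize}
Put $L_k=L(k;0,p-k)$.

Move one point $v$ from the lower to the upper half of $D$, avoiding the origin.
The corresponding circle crosses $ax^k$ once, with a sign independent of $k,l,m$.
Sliding $v$ along the horizontal axis to the origin deforms the smoothed
component into $ax^{k+1}$ without meeting the other components. So for a fixed
sign $\eta$ and $k+l+m=p-1$ we have
$$L(k;l+1,m)=L(k;l,m+1)+\eta\,L(k+1;l,m).$$
Induction on $l$ gives $L(k;l,m)=\sum_i\binom li\eta^iL_{k+i}$.

Now apply $\Theta_1(h,\cdot)=0$ to the union of $J$ with $p$ circles
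$S^1\times\{v\}$ of weight $1$, placed on the vertical axis of $D$. This gives
\begin{equation}\label{eq:binom}
0=\sum_{l=0}^{p-1}L(1;l,p-1-l)=\sum_{k=1}^p\binom pk\eta^{k-1}L_k .
\end{equation}
Next apply it to the union of $J$ with a connected closed $p$-braid in
$S^1\times D$ of weight $p$. There are $p$ terms, all with the same sign. In each
of them the smoothed component lies in the union of $S^1\times D$ with the
circles $a_s$ meeting it. This union misses $J$, and within it the component is
homotopic to $ax^p$. Hence $pL_p=0$.

Consider the integral combination
$$E=\sum_{k=1}^{p-1}\frac1p\binom pk\eta^{k-1}L_k\ \in\ \W'_{d(p-1)+2}(M).$$
By \eqref{eq:binom} we have $pE=\pm L_p$, and so $p^2E=0$. On the other hand,
lemma \ref{lem:omega} with $n=d(p-1)$ gives $\omega(E)=\omega(L_1)=1$. Thus $E$
or $pE$ has order $p$.

For the second assertion let $\Sigma$ be a non-separating sphere and $p=2$.
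Choose $\phi_i$ and $x_i$ as above, with $\Sigma$ in place of $T$. Let $K$
consist of $x_1,\dots,x_d$ and of one more knot, which is homologous to their sum
and meets $\Sigma$ once. Then $K$ meets $\Sigma$ in two points of equal sign.

As in \cite{K2}, sweep a circle over $\Sigma$. At each of the two singular
parameters the circle bounds a disk in $\Sigma$ whose interior misses $K$. So
both smoothings are link homotopic to $K$, and $2zK=0$ in $\CC(M)$.

It remains to show that $zK\ne0$. Both $\W(M)$ and $\CC(M)$ are graded by the
total homology class of a link. Restrict to the class of $K$, which is
annihilated by $P_2$, and take $n=d$ in lemma \ref{lem:omega}. The $d+1$
components of a link in this class define vectors in $\F_2^d$ with sum zero, and
$\omega$ is the determinant of $d$ of them. This determinant is $1$ exactly if
the $d+1$ vectors span $\F_2^d$. So it does not depend on which component has
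weight $2$. By lemma \ref{lem:ker}, $\omega$ vanishes on the kernel of
$\mu_{d+2}$ in this homology class. It takes the value $1$ on $K$ with one
component of weight $2$, which is a preimage of $zK$. Hence $zK\neq0$.
\end{proof}

Theorem \ref{thm:main} decides when the standard links form a basis of $\W(M)$.
We have not decided whether $\W(M)$ can be torsion free when they do not. Theorem
\ref{thm:tor} excludes this only in the presence of a non-separating sphere or
torus. For example, the Brieskorn sphere $\Sigma(2,3,7)$ is not covered.

\begin{conjecture}
If $M$ is compact and $\gamma\ne0$, then $\W(M)$ has torsion.
\end{conjecture}

\end{document}
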